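\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathcal L}

\title{A short proof of the splitting and gluing theorems
for geodesically equivalent pseudo-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov and Matveev showed that a pair of geodesically equivalent metrics of
any signature splits according to the spectrum of its $(1,1)$-tensor $L$, and
that such pairs can be glued together. We derive both theorems from one product
rule for the Tachibana operator $b\mapsto \Lie_{Lv}b-\Lie_v(bL)$. The proof needs
no functional calculus, no Topalov--Sinjukov theorem and no Christoffel symbols.
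The adapted coordinates come out of it and do not have to be constructed in advance.
\end{abstract}

\section{Introduction}

\begin{Def}
Metrics $g$ and $\bar g$ of arbitrary signatures on a manifold $M^n$ are called
\emph{geodesically equivalent}, written $g\sim\bar g$, when every geodesic of
one of them is a reparametrised geodesic of the other.
\end{Def}

All objects below are smooth. If $b$ is a $(0,2)$-tensor and $A$ is a
$(1,1)$-tensor, then $bA$ stands for $b(A\,\cdot\,,\cdot)$. A pair of metrics is
encoded by $g$ and the $g$-self-adjoint tensor $L=L(g,\bar g)$, where
\begin{equation}\label{L}
L=\left(\frac{\det\bar g}{\det g}\right)^{\frac1{n+1}}\bar g^{-1}g,
\qquad\text{or equivalently}\qquad
\bar g=\frac1{\det L}\,gL^{-1}.
\end{equation}
(For odd $n$, the sign of $\bar g$ is chosen to make the ratio positive, and
either real root may be taken.)

Our purpose is to give a short proof of the splitting and gluing theorems of
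Bolsinov and Matveev \cite{split}. It rests on two properties of the operator
\begin{equation}\label{Phi}
\Phi_v b=\Lie_{Lv}\,b-\Lie_v(bL),
\end{equation}
where $v$ is a vector field and $\Lie$ is the Lie derivative.

\begin{itemize}
\item The relation $g\sim\bar g$ is equivalent to the equation
$\Phi_v g=d\tr L(v)\,g$. This equation is linear in $g$ and makes sense for
degenerate forms too.

\item If the characteristic polynomial of $L$ is a product of coprime factors
$\chi_1$ and $\chi_2$, then $\chi_i(L)$ acts as an integrating factor: it commutes
with $\Phi_v$ up to a scalar term. As a result, the substitution
$g=h_1\chi_2(L)+h_2\chi_1(L)$ breaks the equation into two equations of the same
type, one for $h_1$ and one for $h_2$.
\end{itemize}

Read in one direction, the second property is the gluing theorem. Read in the
other, it gives the splitting theorem, including the existence of the two foliations.
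We now state the results. All of them are due to \cite{split}, apart from a
correction of signs explained in Remark~\ref{signs}.

\subsection{Splitting construction}

\begin{Def}
A metric $h$ and two foliations $B_1,B_2$ form a \emph{local-product structure}
if near each point there are coordinates $(x,y)$, $x\in\mathbb R^r$,
$y\in\mathbb R^{n-r}$, in which the leaves of $B_1$ are the level sets of $y$,
the leaves of $B_2$ are the level sets of $x$, and $h=h_1(x)\oplus h_2(y)$.
\end{Def}

Put $\chi(t)=\det(t\,\Id-L)$. A factorisation $\chi=\chi_1\chi_2$ into monic real
polynomials of positive degrees, whose coefficients are functions on $M$, is
\emph{admissible} if the factors have no common complex root at any point.
Given such a factorisation, set
$$
D_i=\ker\chi_i(L),\qquad L_i=L|_{D_i},\qquad i=1,2.
$$
By the primary decomposition theorem, $TM=D_1\oplus D_2$ is an $L$-invariant
splitting into subbundles, and $\chi_i$ is the characteristic polynomial of $L_i$.
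The operator $\chi_2(L)$ vanishes on $D_2$ and is invertible on $D_1$, and
symmetrically for $\chi_1(L)$. In particular $D_1$ is the image of $\chi_2(L)$, so
it is orthogonal to $D_2$ in every metric for which $L$ is self-adjoint.
We write $v=v_1+v_2$ with $v_i\in D_i$.

\begin{Th}\label{blocks}
Suppose that $g\sim\bar g$ and that $\chi=\chi_1\chi_2$ is an admissible
factorisation for $L=L(g,\bar g)$. Then $D_1$ and $D_2$ are tangent to foliations
$B_1$ and $B_2$. In local coordinates $(x,y)$ adapted to them,
$L=L_1(x)\oplus L_2(y)$.
\end{Th}

\begin{Th}[Splitting]\label{splitting}
In the setting of Theorem~\ref{blocks}, the tensors
\begin{equation}\label{h}
h=g\,\bigl(\chi_2(L)+\chi_1(L)\bigr)^{-1},\qquad
\bar h=\bar g\left(\frac{\chi_2(L)}{\det L_2}+\frac{\chi_1(L)}{\det L_1}\right)^{-1}
\end{equation}
are metrics, and each of them forms a local-product structure with $B_1,B_2$.
Their restrictions $h_i,\bar h_i$ to any leaf of $B_i$ satisfy $h_i\sim\bar h_i$ and
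$L(h_i,\bar h_i)=L_i$. The characteristic polynomial of this tensor is $\chi_i$.
\end{Th}

Nothing is assumed about the Jordan type of $L$, which may change from point to point.

\subsection{Gluing construction}

Conversely, take two local-product structures $(h,B_1,B_2)$ and $(\bar h,B_1,B_2)$
with the same foliations. Let $h_i,\bar h_i$ be the restrictions of the metrics to
the leaves of $B_i$, and let $\chi_i$ be the characteristic polynomial of
$L_i=L(h_i,\bar h_i)$.

\begin{Th}[Gluing]\label{gluing}
Suppose that $h_1\sim\bar h_1$, $h_2\sim\bar h_2$, and that $\chi_1,\chi_2$ are
coprime at every point. Then
\begin{equation}\label{g}
g=h_1\chi_2(L_1)\oplus h_2\chi_1(L_2),\qquad
\bar g=\frac{\bar h_1\chi_2(L_1)}{\det L_2}\oplus\frac{\bar h_2\chi_1(L_2)}{\det L_1}
\end{equation}
are geodesically equivalent metrics, and $L(g,\bar g)=L_1\oplus L_2$.
\end{Th}

\begin{Rem}\label{signs}
In the arXiv text of \cite{split}, the denominators in \eqref{h} and \eqref{g} are
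$\chi_i(0)=(-1)^{\deg\chi_i}\det L_i$. This multiplies each block of $\bar h$ or
$\bar g$ by a constant sign. Theorem~\ref{splitting} remains true with these signs,
except that $L(h_i,\bar h_i)=L_i$ then holds only up to sign. Theorem~\ref{gluing}
still gives $g\sim\bar g$ for even $n$, since the two signs agree.

For odd $n$ the signs differ, and $\det L_i$ is the correct choice. For example, take
$h_1=\bar h_1=(dx^1)^2+(dx^2)^2$, $h_2=dy^2$ and $\bar h_2=y^{-2}dy^2$, with $y>1$. Then
$$
g=(1-y)h_1+(y-1)^2dy^2,\qquad
\bar g=\pm\frac{1-y}{y}\,h_1+\frac{(y-1)^2}{y^2}\,dy^2,
$$
where $\det L_i$ gives the plus sign and $\chi_i(0)$ the minus sign. Here
$\bar\Gamma^y_{11}=\pm\Gamma^y_{11}\neq0$, whereas geodesic equivalence requires
$\bar\Gamma^y_{11}=\Gamma^y_{11}$. The formulation in terms of the pair $(g,L)$,
used in \cite{normal}, is not affected, and our argument proves it as it stands.
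\end{Rem}

\subsection{Functions of $L$ and the Topalov--Sinjukov theorem}

The following theorem is a step in the original proof. We do not use it, but the
same method proves it in a few lines. Let $\Omega\subset\mathbb C$ be an open set
that is invariant under conjugation and contains all eigenvalues of $L$ at all points.
Let $f$ be holomorphic on $\Omega$, with $f(\bar z)=\overline{f(z)}$. Define the
real tensor
\begin{equation}\label{cauchy}
f(L)=\frac1{2\pi\mathrm i}\oint f(t)\,(t\,\Id-L)^{-1}dt,
\end{equation}
where the cycle lies in $\Omega$ and winds once around each eigenvalue and not around
any point outside $\Omega$. (In \cite{split}, $f(L)$ is defined by uniform polynomial
approximation on a compact set $K$. Taking $\Omega=\mathrm{Int}\,K$ gives the same tensor.)

\begin{Th}\label{hierarchy}
If $g\sim\bar g$ and $f$ vanishes at no eigenvalue of $L=L(g,\bar g)$, then
$gf(L)\sim\bar gf(L)$.
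\end{Th}

\section{History and comparison with earlier proofs}

For Riemannian metrics, splitting and gluing were obtained by Matveev
\cite{hyperbolic,obata} from the normal form of Levi-Civita \cite{LC}.
In indefinite signature the order is reversed: the theorems of \cite{split} came first,
and the normal forms were deduced from them in \cite{normal}. Special cases of
Theorem~\ref{hierarchy} go back to Sinjukov \cite{sinjukov} and Topalov \cite{topalov}.

The proof in \cite{split} has four stages.
\begin{enumerate}
\item The projectors onto $D_i$ are approximated by polynomials in $L$ and shown to have
zero Nijenhuis torsion. This yields the coordinates of Theorem~\ref{blocks}.
\item Theorem~\ref{hierarchy} is proved by computing the difference of two
Levi-Civita connections.
\item In the adapted coordinates, Sinjukov's equation is expanded through Christoffel
symbols into three systems.
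\item For splitting, one of the systems is solved as a Sylvester matrix equation, and
another is handled by stage 2. For gluing, the three systems are checked one by one.
\end{enumerate}
Bolsinov, Konyaev and Matveev later developed stage 1 into a general theorem on Nijenhuis
operators \cite{nij}, and gave a shorter and more general version of stage 2
\cite[Theorem 1.3]{appV}. We know of no replacement for stages 3 and 4 in the literature.
The proof below uses none of the four stages.

Several of our ingredients are known. The operator \eqref{Phi} is due to Tachibana
\cite{tachibana}; see also Yano and Ako \cite{YA}. Its expression through $\nabla L$ is
familiar from the geometry of Norden metrics, where it shows that $\Phi g=0$ is equivalent
to $\nabla L=0$ \cite{IS}. The closest result to Lemma~\ref{criterion} is
\cite[Theorem 1.1]{appV}, a connection-free form of Sinjukov's equation. In our notation it
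reads $(\Phi_vg)(u,v)=d\tr L(v)\,g(u,v)$, so it is \eqref{main} with two arguments set equal.
The proof of \cite[Theorem 1.3]{appV} contains a computation analogous to \eqref{ruleL}.
The vanishing of the Nijenhuis torsion of $L$ is in \cite{benenti}. Formula \eqref{dchi},
and the idea of substituting an operator for $t$ in it, appear in \cite[Section 3.3]{split}.
We reprove all of these facts that we use.

What we add is the product rule \eqref{key}, the decoupling of the equation that follows
from it (Lemma~\ref{decouple}), and the derivation of the foliations and the product
structure together from the decoupled equations.

\section{Proofs}

\subsection{The compatibility condition and the Nijenhuis torsion}

Put $l=d\tr L$. The only fact about geodesic equivalence that we quote is the classical
criterion from which \cite{split} also starts.

\begin{proposition}[Sinjukov \cite{sinjukov}; see also {\cite[Theorem 2]{benenti}}]
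\label{sinj}
Let $g$, $\bar g$ and $L$ be related by \eqref{L}, and let $\nabla$ be the Levi-Civita
connection of $g$. Then $g\sim\bar g$ if and only if, for all $u,v,w$,
\begin{equation}\label{sinjeq}
2\,g\bigl((\nabla_uL)v,w\bigr)=l(v)\,g(u,w)+l(w)\,g(u,v).
\end{equation}
\end{proposition}

We call a metric $g$ and a $g$-self-adjoint tensor $L$ \emph{compatible} if
\eqref{sinjeq} holds.

For any $(1,1)$-tensor $L$, any $(0,2)$-tensor $b$ and any function $a$, the Leibniz rule
applied to \eqref{Phi} gives
\begin{align}
\Phi_v(ab)&=a\,\Phi_vb+da(Lv)\,b-da(v)\,bL,\label{rulea}\\
\Phi_v(bL)&=(\Phi_vb)L+bN_v,\qquad N_v=\Lie_{Lv}L-L\,\Lie_vL.\label{ruleL}
\end{align}
Here $N_vu=[Lv,Lu]-L[Lv,u]-L[v,Lu]+L^2[v,u]$ is the Nijenhuis torsion of $L$. It is a
tensor, skew-symmetric in $v$ and $u$.

\begin{Lemma}\label{criterion}
Let $L$ be self-adjoint with respect to a metric $g$. Then $\Phi_vg$ depends pointwise
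on $v$, and $g$ and $L$ are compatible if and only if
\begin{equation}\label{main}
\Phi_vg=l(v)\,g\qquad\text{for all }v.
\end{equation}
If they are compatible, then $N=0$.
\end{Lemma}

\begin{proof}
The form $S_u(v,w)=g((\nabla_uL)v,w)$ is symmetric in $v,w$. Expand both terms of $\Phi_vg$ by
$$
(\Lie_vb)(u,w)=(\nabla_vb)(u,w)+b(\nabla_uv,w)+b(u,\nabla_wv).
$$
The derivatives of $v$ cancel, leaving
$$
(\Phi_vg)(u,w)=S_u(v,w)+S_w(u,v)-S_v(u,w).
$$
This is pointwise in $v$, and substituting \eqref{sinjeq} into it gives \eqref{main}.
It also shows that $2S_u(v,w)=(\Phi_vg)(u,w)+(\Phi_wg)(u,v)$, so \eqref{main}
implies \eqref{sinjeq}.

Now assume \eqref{main}. By \eqref{ruleL},
$gN_v=\Lie_{Lv}(gL)-\Lie_v(gL^2)-l(v)\,gL$, which is a symmetric form. Thus $g(N_vu,w)$ is
symmetric in $u,w$ and skew-symmetric in $v,u$. A trilinear form with these two
symmetries is zero.
\end{proof}

\subsection{Decoupling the equation}

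In this subsection $L$ is any $(1,1)$-tensor with $N=0$, and $\chi=\chi_1\chi_2$ is an
admissible factorisation. The symbol $d\chi_i(t)$ denotes the differential on $M$ with
$t$ held fixed.

\begin{Lemma}\label{factor}
The coefficients of $\chi_1$ are constant along $D_2$, and those of $\chi_2$ are constant
along $D_1$. For every $(0,2)$-tensor $b$ and every vector field $v$,
\begin{equation}\label{key}
\Phi_v\bigl(b\,\chi_i(L)\bigr)=\bigl(\Phi_vb+l(v_i)\,b\bigr)\,\chi_i(L).
\end{equation}
\end{Lemma}

\begin{proof}
Let $t\in\mathbb R$ not be an eigenvalue of $L$ at a given point. Near that point, any
vector field can be written as $w=(L-t)v$, and $N_v=0$ gives
$\Lie_wL=(L-t)\Lie_vL$. By Jacobi's formula for the derivative of a determinant,
\begin{equation}\label{dchi}
\frac{d\chi(t)(w)}{\chi(t)}=\tr\bigl((L-t)^{-1}\Lie_wL\bigr)=\tr\Lie_vL
=l\bigl((L-t)^{-1}w\bigr).
\end{equation}
Since $\chi=\chi_1\chi_2$ and $w=w_1+w_2$, this says that the two expressions
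$$
\frac{d\chi_i(t)(w)}{\chi_i(t)}-l\bigl((L-t)^{-1}w_i\bigr),\qquad i=1,2,
$$
add up to zero. At a fixed point, the $i$-th expression is a rational function of $t$ that
vanishes at infinity and has poles only at roots of $\chi_i$. As $\chi_1$ and $\chi_2$ have
no common root, neither expression has a pole, so both are zero.

Taking $w_i=0$ proves the first claim. Taking $w=Lv-tv$ and writing $\chi_i(t)=\sum a_kt^k$,
we obtain the polynomial identity
$$
\sum_k\bigl(da_k(Lv)-t\,da_k(v)\bigr)\,t^k=l(v_i)\,\chi_i(t).
$$
On the other hand, \eqref{rulea} and \eqref{ruleL} give
$$
\Phi_v\bigl(b\,\chi_i(L)\bigr)=(\Phi_vb)\,\chi_i(L)
+b\sum_k\bigl(da_k(Lv)\,\Id-da_k(v)\,L\bigr)L^k.
$$
Substituting $L$ for $t$ in the polynomial identity yields \eqref{key}.
\end{proof}

\begin{Lemma}\label{decouple}
Let $g=h_1\chi_2(L)+h_2\chi_1(L)$, where $h_1,h_2$ are $(0,2)$-tensors with
$h_i\chi_i(L)=0$. For each vector field $v$, the equation $\Phi_vg=l(v)\,g$ is equivalent to
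\begin{equation}\label{pair}
\Phi_vh_1=l(v_1)\,h_1,\qquad \Phi_vh_2=l(v_2)\,h_2.
\end{equation}
\end{Lemma}

\begin{proof}
Put $E_i=\Phi_vh_i-l(v_i)h_i$. By \eqref{key},
$$
\Phi_vg-l(v)\,g=E_1\chi_2(L)+E_2\chi_1(L).
$$
So \eqref{pair} implies the equation for $g$. Conversely, suppose that the right-hand side
is zero. Taking its first argument in $D_1$, we find $E_1(D_1,\cdot)=0$. Applying
\eqref{key} to $h_1\chi_1(L)=0$ gives $E_1\chi_1(L)=0$, that is, $E_1(D_2,\cdot)=0$.
Hence $E_1=0$, and likewise $E_2=0$.
\end{proof}

\subsection{Proof of Theorems \ref{blocks} and \ref{splitting}}\label{proofsplit}

By Proposition~\ref{sinj} and Lemma~\ref{criterion}, we have \eqref{main} and $N=0$.
The operators inverted in \eqref{h} are polynomials in $L$ and are invertible on both $D_1$
and $D_2$. So $h$ and $\bar h$ are metrics for which $D_1\perp D_2$. Regard $h_i$ as the
degenerate form $h_i(u,w)=h(u_i,w_i)$ on $M$. Then $\ker h_1=D_2$, $\ker h_2=D_1$,
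$h_i\chi_i(L)=0$ and $g=h_1\chi_2(L)+h_2\chi_1(L)$. Lemma~\ref{decouple} now gives
\eqref{pair} for all $v$.

We claim that
\begin{equation}\label{inv}
\Lie_vh_1=0\quad\text{and}\quad\Lie_v(h_1L)=0\qquad\text{for every section $v$ of $D_2$.}
\end{equation}
For such $v$, equation \eqref{pair} reads $\Phi_vh_1=0$. By \eqref{ruleL}, also
$\Phi_v(h_1L^k)=0$, that is, $\Lie_{Lv}(h_1L^k)=\Lie_v(h_1L^{k+1})$. Since $D_2$ is
$L$-invariant, we can iterate this to get $\Lie_{L^kv}h_1=\Lie_v(h_1L^k)$.
Write $\chi_1(t)=\sum a_kt^k$. Then
$$
\Lie_{\chi_1(L)v}\,h_1=\sum a_k\,\Lie_{L^kv}h_1=\sum a_k\,\Lie_v(h_1L^k)
=\Lie_v\bigl(h_1\chi_1(L)\bigr)=0.
$$
The first equality holds because $L^kv\in\ker h_1$, and the third because $da_k(v)=0$ by
Lemma~\ref{factor}. As $\chi_1(L)$ is invertible on $D_2$, the first half of \eqref{inv}
follows. The second half follows from $\Lie_v(h_1L)=\Lie_{Lv}h_1$.

If $v$ and $w$ are sections of $D_2$, then differentiating $h_1(w,\cdot)=0$ along $v$ gives
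$h_1([v,w],\cdot)=0$. So $D_2$ is integrable, and by symmetry so is $D_1$. Choose local
coordinates $(x,y)$ in which the $\partial_{x}$ span $D_1$ and the $\partial_y$ span $D_2$.
By \eqref{inv}, the matrices of $h_1$ and $h_1L_1$ do not depend on $y$, and hence neither
does $L_1$. The same argument applies to the second block. Therefore
\begin{equation}\label{product}
h=h_1(x)\oplus h_2(y),\qquad L=L_1(x)\oplus L_2(y).
\end{equation}
This proves Theorem~\ref{blocks} and shows that $(h,B_1,B_2)$ is a local-product structure.

Whenever \eqref{product} holds, call a vector field \emph{split} if it has the form
$v=v_1(x)+v_2(y)$. For split $v$, the fields $v$ and $Lv$ project to $v_1$ and $L_1v_1$ on the
$x$-space, and $l(v_1)=d\tr L_1(v_1)$. So the first equation in \eqref{pair} is the pull-back of
equation \eqref{main} for $h_1$, $L_1$ and $v_1$, and similarly for the second. Thus, by
Lemma~\ref{criterion},
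\begin{equation}\label{leaves}
\text{\eqref{pair} holds for all split $v$}\iff
\text{$h_i$ and $L_i$ are compatible for $i=1,2$.}
\end{equation}
In our situation the left-hand condition holds. Finally, \eqref{L}, \eqref{h} and
$\det L=\det L_1\det L_2$ give $\bar h_i=(\det L_i)^{-1}h_iL_i^{-1}$. Hence $(\bar h,B_1,B_2)$
is a local-product structure, $L(h_i,\bar h_i)=L_i$, and $h_i\sim\bar h_i$ by
Proposition~\ref{sinj}. \qed

\subsection{Proof of Theorem \ref{gluing}}

Put $L=L_1\oplus L_2$, so that \eqref{product} holds and $\chi=\chi_1\chi_2$ is an admissible
factorisation with $D_i=TB_i$. The form $g$ in \eqref{g} is a metric for which $L$ is
self-adjoint. With $h_i$ extended by zero as above, $g=h_1\chi_2(L)+h_2\chi_1(L)$.

Each pair $h_i,L_i$ is compatible, so $L_i$ has zero Nijenhuis torsion by
Lemma~\ref{criterion}. Brackets of split fields are computed componentwise, so $N=0$ for $L$
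as well. By \eqref{leaves} and Lemma~\ref{decouple}, $\Phi_vg=l(v)\,g$ for all split $v$.
Every tangent vector is the value of a split field, so $g$ and $L$ are compatible by
Lemma~\ref{criterion}. Substituting $\bar h_i=(\det L_i)^{-1}h_iL_i^{-1}$ into \eqref{g} gives
$\bar g=(\det L)^{-1}gL^{-1}$, and Proposition~\ref{sinj} completes the proof. \qed

\subsection{Proof of Theorem \ref{hierarchy}}

Near a given point we may use one fixed cycle in \eqref{cauchy}. For $t$ on this cycle, put
$b_t=g\,(t\,\Id-L)^{-1}$. By \eqref{ruleL} with $N=0$, and by \eqref{main},
$$
(\Phi_vb_t)(t\,\Id-L)=\Phi_vg=l(v)\,g,\qquad\text{so}\qquad\Phi_vb_t=l(v)\,b_t .
$$
Integrating against $f(t)\,dt/2\pi\mathrm i$ shows that $gf(L)$ satisfies \eqref{main}.
The tensor $f(L)$ is invertible and $g$-self-adjoint, and it commutes with $L$. Hence $gf(L)$
is a metric compatible with $L$. Its partner under \eqref{L} is $\bar gf(L)$. \qed

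\begin{thebibliography}{99}

\bibitem{nij} A.~V.~Bolsinov, A.~Yu.~Konyaev, V.~S.~Matveev, \emph{Nijenhuis geometry},
Adv. Math. \textbf{394} (2022), 108001; arXiv:1903.04603.

\bibitem{appV} A.~V.~Bolsinov, A.~Yu.~Konyaev, V.~S.~Matveev, \emph{Applications of Nijenhuis
Geometry V: geodesically equivalent metrics and finite-dimensional reductions of certain
integrable quasilinear systems}, arXiv:2306.13238.

\bibitem{benenti} A.~V.~Bolsinov, V.~S.~Matveev, \emph{Geometrical interpretation of Benenti
systems}, J. Geom. Phys. \textbf{44} (2003), 489--506.

\bibitem{split} A.~V.~Bolsinov, V.~S.~Matveev, \emph{Splitting and gluing constructions for
geodesically equivalent pseudo-Riemannian metrics}, arXiv:0904.0535. Published as
\emph{Splitting and gluing lemmas for geodesically equivalent pseudo-Riemannian metrics},
Trans. Amer. Math. Soc. \textbf{363} (2011), 4081--4107. Our references are to the arXiv text.

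\bibitem{normal} A.~V.~Bolsinov, V.~S.~Matveev, \emph{Local normal forms for geodesically
equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. \textbf{367} (2015),
6719--6749; arXiv:1301.2492.

\bibitem{IS} M.~Iscan, A.~A.~Salimov, \emph{On K\"ahler--Norden manifolds}, Proc. Indian Acad.
Sci. Math. Sci. \textbf{119} (2009), 71--80.

\bibitem{LC} T.~Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. Mat.
Pura Appl. (2) \textbf{24} (1896), 255--300.

\bibitem{hyperbolic} V.~S.~Matveev, \emph{Hyperbolic manifolds are geodesically rigid},
Invent. Math. \textbf{151} (2003), 579--609.

\bibitem{obata} V.~S.~Matveev, \emph{Proof of the projective Lichnerowicz--Obata conjecture},
J. Differential Geom. \textbf{75} (2007), 459--502.

\bibitem{sinjukov} N.~S.~Sinjukov, \emph{Geodesic mappings of Riemannian spaces} (in Russian),
Nauka, Moscow, 1979.

\bibitem{tachibana} S.~Tachibana, \emph{Analytic tensor and its generalization}, T\^ohoku
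Math. J. (2) \textbf{12} (1960), 208--221.

\bibitem{topalov} P.~Topalov, \emph{Geodesic hierarchies and involutivity}, J. Math. Phys.
\textbf{42} (2001), 3898--3914.

\bibitem{YA} K.~Yano, M.~Ako, \emph{On certain operators associated with tensor fields},
K\=odai Math. Sem. Rep. \textbf{20} (1968), 414--436.

\end{thebibliography}
\end{document}
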